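\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ddr}{d_{\mathrm{dR}}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathrm L}}
\newcommand{\iso}{\xrightarrow{_\sim}}
\newcommand{\ca}{\mathcal A}
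\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cy}[1]{\langle #1\rangle}

\begin{document}

\title[A direct proof of the Keller--Liu theorem]{A direct proof of the
Keller--Liu theorem on Amiot's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Liu proved Amiot's conjecture for categories whose Calabi--Yau
structure comes from a dg enhancement. We give a short, self-contained proof.
An explicit formula turns the Calabi--Yau class into a generator of a minimal
model whose differential is a sum of commutators. The potential is then read
off from the fact that the differential squares to zero.
\end{abstract}

\maketitle

In 2023, Keller and Liu \cite{KLnote,KL} showed that, in characteristic $0$, a
cluster-tilting object and a right $2$-Calabi--Yau structure force a
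triangulated category to be a generalised cluster category. Tomonaga
\cite{Tomonaga} has since removed their pseudo-compactness hypothesis. Both
proofs use the localisation theorem for cyclic homology, show that its
connecting morphism detects non-degeneracy, pass from right to left Calabi--Yau
structures by Koszul duality, and conclude by Van den Bergh's superpotential
theorem \cite{VdB}.

The proof below invokes none of these four results and constructs no left
Calabi--Yau structure. It produces one cycle in the commutator quotient of a
minimal model. We only need to know the linear term of this cycle, and it is
determined by a computation with Hochschild chains of length two.
Section~\ref{s:classes} contains this computation and Section~\ref{s:amiot} the
proof. Beyond basic dg homological algebra, we use the Morita invariance of
cyclic homology and, in Lemma~\ref{lem:model} only, Kadeishvili's theorem, the
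$A_\infty$-Yoneda lemma and the Wedderburn--Mal'cev theorem.

\section{Cyclic classes and Drinfeld quotients}\label{s:classes}

Let $k$ be a field and $D=\Hom_k(?,k)$. Gradings are cohomological,
differentials are denoted by $\del$, commutators are graded, and modules are
right modules unless we say otherwise. For a dg category $\ca$, let $C(\ca)$ be
its cyclic complex, so that $HC_{-n}(\ca)=H^nC(\ca)$. In characteristic $0$, we
use Connes' model, the quotient of the Hochschild complex by the signed cyclic
permutations \cite{Loday}. We write $\cy{a_0|\dots|a_n}$ for the image in
$C(\ca)$ of a Hochschild chain. It has degree $\sum|a_i|-n$, and our signs are
such that
\begin{equation}\label{eq:hoch}
\del\cy{a}=\cy{\del a},\qquad
\del\cy{a|b}=\cy{\del a|b}-(-1)^{|a|}\bigl(\cy{a|\del b}+\cy{[a,b]}\bigr).
\end{equation}
\emph{Morita invariance} \cite{Keller98,Keller99} states that the inclusion of
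a full dg subcategory which generates $\per\ca$ as a thick subcategory induces
an isomorphism in cyclic homology.

A class $c\in DHC_{-d}(\ca)$ defines pairings
\[
H^i\ca(Y,X)\times H^{d-i}\ca(X,Y)\longrightarrow k,\qquad (f,g)\mapsto c\cy{fg}.
\]
If all these spaces are finite-dimensional and all these pairings are perfect,
then $c$ is called a \emph{right $d$-Calabi--Yau structure}.

Let $\cb\subseteq\ca$ be a full dg subcategory and $F\colon\ca\to\ca'$ a dg
functor taking $\cb$ into the full subcategory $\ca'_0$ of contractible
objects. The morphism complexes of $\ca'_0$ are acyclic, hence so is
$C(\ca'_0)$. Thus we have maps
\[
HC_{-n-1}(\cb)\xleftarrow{\ \del\ }H^n\bigl(C(\ca)/C(\cb)\bigr)
\xrightarrow{\ F_*\ }H^n\bigl(C(\ca')/C(\ca'_0)\bigr)=HC_{-n}(\ca').
\]
We denote a morphism and its image under $F$ by the same letter.

\begin{lemma}\label{lem:trace}
Let $p\colon X\to N$ and $q\colon N\to X$ be closed homogeneous morphisms of
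$\ca$ with $N\in\cb$ and $qp=\del h$. Let $\eps$ be a contraction of $FN$, so
that $\del\eps=1$. Then there is a class $x$ in $H^*(C(\ca)/C(\cb))$ with
\[
\del x=(-1)^{|p||q|}\cy{pq}\qquad\text{and}\qquad
F_*x=\cy{h-(-1)^{|q|}q\eps p}.
\]
\end{lemma}

\begin{proof}
Put $x=\cy h+(-1)^{|q|}\cy{q|p}$. The first equality follows from
\eqref{eq:hoch}. The second holds because
$\cy{q|p}+\cy{q\eps p}\pm\cy{\eps pq}$ is the boundary of $\pm\cy{q|\eps p}$
and $\cy{\eps pq}$ lies in $C(\ca'_0)$.
\end{proof}

This lemma is all that Section~\ref{s:amiot} requires. It also gives the other
result of \cite{KLnote}, which compares the connecting morphism with Amiot's
construction \cite{Amiot09} of bilinear forms on Verdier quotients (see
\cite{HL} for a description in terms of bimodules). Suppose that $\ca$ and
$\cb$ are pretriangulated and that $\ca'=\ca/\cb$ is the Drinfeld quotient. Then
$F_*$ is bijective \cite{Keller98,Keller99}. The connecting morphism is
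$\delta=-\del F_*^{-1}$, the sign being that of the standard mapping cone
triangle.

\begin{theorem}[{Keller--Liu \cite[Theorem 2]{KLnote}}]
Let $N\xrightarrow{a}X'\xrightarrow{s}X\xrightarrow{b}\Si N$ be a triangle of
$H^0\ca$ with $N\in\cb$, and let $f\in H^{d-1}\ca(X',X)$. Then
$\delta\cy{fs^{-1}}=\cy{bfa}$. In other words, $D\delta$ induces Amiot's
construction on the associated bilinear forms.
\end{theorem}

\begin{proof}
Up to quasi-equivalence, we may assume that $X=X'\oplus\Si N$ is the mapping
cone of $a$. The projection $r\colon X\to X'$ satisfies $rs=1$ and
$\del r=-ab$, so $r+a\eps b$ is closed and represents $s^{-1}$.
Lemma~\ref{lem:trace} with $p=bf$, $q=a$ and $h=-rf$ yields $\del x=\cy{bfa}$
and $F_*x=-\cy{s^{-1}f}=-\cy{fs^{-1}}$.
\end{proof}

\section{Amiot's conjecture}\label{s:amiot}

From now on, $k$ has characteristic $0$ and $d\geq2$. Let $\cc_{dg}$ be a
pretriangulated dg category such that $\cc=H^0\cc_{dg}$ is $\Hom$-finite and
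Karoubian. An object $T$ is \emph{$d$-cluster-tilting} if
$\cc(T,\Si^iT)=0$ for $0<i<d$ and
\[
\cc=\add T*\Si\add T*\dots*\Si^{d-1}\add T,
\]
where $*$ denotes the class of extensions. For a dg algebra $\Pi$, let
$\pvd\Pi\subseteq\cd(\Pi)$ consist of the dg modules with finite-dimensional
total cohomology. If these are perfect, the \emph{cluster category} is
$\cc_\Pi=\per\Pi/\pvd\Pi$. For the complete Ginzburg dg algebra of a quiver with
potential, it is Amiot's category $\cc_{Q,W}$ \cite{Amiot09}. Her conjecture,
which originates in Question~2.20 of \cite{Amiot11}, is that these exhaust the
algebraic $2$-Calabi--Yau categories with a cluster-tilting object.

Theorems 4 and 5 of \cite{KLnote} are the cases of the next two theorems where
$d=2$ and $\cc_{dg}$ comes from a pseudo-compact Frobenius category. Arbitrary
$d$ is treated in \cite{KL} and arbitrary enhancements in \cite{Tomonaga}.

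\subsection{The quiver case}

\begin{theorem}\label{thm:quiver}
Let $k$ be algebraically closed. If $\cc_{dg}$ has a right $2$-Calabi--Yau
structure and $T$ is a basic $2$-cluster-tilting object, then there are a quiver
with potential $(Q,W)$ and a triangle equivalence $\cc_{Q,W}\iso\cc$ sending the
free module of rank one to $T$. Moreover, $\End(T)$ is isomorphic to the
Jacobian algebra of $(Q,W)$.
\end{theorem}

We will obtain this as a special case of Theorem~\ref{thm:species}.

\subsection{The species case}

Let $l$ be a finite-dimensional semisimple algebra, $\Tr$ the trace of its
regular representation, and $\sigma=\sigma'\ten\sigma''$ the Casimir element of
$\Tr$ (we omit summation signs). It is symmetric and satisfies
\[
\lambda\sigma'\ten\sigma''=\sigma'\ten\sigma''\lambda\quad(\lambda\in l),\qquad
\sigma'\sigma''=1,\qquad\sigma'\Tr(\sigma'')=1.
\]
For an $l$-bimodule $M$, the map $x\mapsto\sigma'x\sigma''$ therefore sends each
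class in $M_l=M/[l,M]$ to its unique $l$-central representative.

Let $V_c$ be a finite-dimensional graded $l$-bimodule in degrees $[1-d,0]$ and
$A=T_lV_c$ its completed tensor algebra. Derivations of such algebras are
understood to be continuous and to vanish on $l$, and $[A,A]$ is the closed span
of the commutators. On $A_l$, we have the rotation $t(av)=(-1)^{|a||v|}va$, where
$v\in V_c$, and the norm $\mathsf N$, equal to $1+t+\dots+t^{n-1}$ in length
$n$. The image of $[A,A]$ in $A_l$ is the image of $1-t$.

An element $\eta=\eta'\ten\eta''$ of $V_c\ten_{l^e}V_c=(V_c\ten_lV_c)_l$ is
\emph{anti-symmetric} if $t\eta=-\eta$. It is \emph{non-degenerate} if the map
\begin{equation}\label{eq:nondeg}
\Hom_{l^e}(V_c,M)\longrightarrow(M\ten_lV_c)_l,\qquad
\theta\mapsto\theta(\eta')\ten\eta''
\end{equation}
is bijective for $M=l\ten l$, and hence for every bimodule $M$. Let $\eta$ have
both properties and degree $1-d$, and let $w\in A/[A,A]$ have degree $2-d$. Van
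den Bergh's \emph{deformed dg preprojective algebra} $\Pi(l,V_c,\eta,w)$
\cite[\S10]{VdB} is $T_l(V_c\oplus zl)$, where $z$ is $l$-central of degree $-d$,
with
\[
\del z=\sigma'\eta\sigma''\qquad\text{and}\qquad\del|_A=\{w,?\}_{\omega_\eta}.
\]
One requires $\del^2=0$, or equivalently $\{w,w\}_{\omega_\eta}=0$, which is
automatic for $d=2$. By definition, $\{w,?\}_{\omega_\eta}$ is the unique
derivation whose contraction with $\omega_\eta=\frac12\ddr\eta'\,\ddr\eta''$
equals $\ddr w$ modulo commutators. If we identify the $1$-form $a\,\ddr v$ with
$av\in A_l$, the condition on $\del|_A$ becomes
\begin{equation}\label{eq:ham}
\del(\eta')\eta''=\mathsf N(w)\quad\text{in }A_l.
\end{equation}
Other sign conventions only replace $w$ by $-w$. Another choice of trace form
only multiplies $z$ by a central unit of $l$.

\begin{theorem}\label{thm:species}
Suppose that $\cc_{dg}$ has a right $d$-Calabi--Yau structure $c$ and that $T$ is
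a $d$-cluster-tilting object. Put $\La=\End(T)$ and $l=\La/\rad\La$. Then there
are a deformed dg preprojective algebra $\Pi=\Pi(l,V_c,\eta,w)$ and a triangle
equivalence $\cc_\Pi\iso\cc$ sending $\Pi$ to $T$. Moreover, $H^0\Pi\cong\La$.
\end{theorem}

In the situation of Theorem~\ref{thm:quiver}, the algebra $l$ is a product of
copies of $k$, and $V_c^0$ is spanned by the arrows $a$ of a quiver $Q$. We can
write $\eta=\sum_a(aa^*-a^*a)$, where the $a^*$ form a basis of $V_c^{-1}$.
Equation~\eqref{eq:ham} says that $\del a^*$ is the cyclic derivative of $W=-w$
with respect to $a$. So $\Pi$ is the Ginzburg dg algebra of $(Q,W)$, and
Theorem~\ref{thm:quiver} follows.

We prove Theorem~\ref{thm:species} in four steps.

\subsubsection*{Step 1. Truncation}
Put $B=\cc_{dg}(T,T)$ and $\Ga=\tau_{\leq0}B$. Since $\cc$ is Karoubian and
generated by $T$, we may identify $\cc$ with $\per B$ and $T$ with $B$. We
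restrict $c$ to $HC_{-d}(B)$. Let $S\to l$ be a cofibrant resolution over $\Ga$
and $E$ the dg endomorphism algebra of $S$, so that $H^0E=l$.

Parts a) and b) below are known, see \cite{KY,KL,Tomonaga}, and b) goes back to
\cite{KR}. Up to sign, the class in c) is the one considered in \cite{KLnote}.

\begin{proposition}\label{prop:trunc}\mbox{}
\begin{itemize}
\item[a)] We have $\pvd\Ga\subseteq\per\Ga$, and the functor
$\pi={?}\lten_\Ga B$ induces an equivalence $\cc_\Ga\iso\cc$.
\item[b)] The cohomology of $\RHom_\Ga(l,\Ga)$ is the left $\La$-module $l$,
placed in degree $d+1$. We have $H^iE=0$ for $i>d+1$ and
$\dim H^{d+1}E=\dim l$.
\item[c)] There is a class $\beta\in DHC_{-d-1}(E)$ such that for each non-zero
$\xi\in H^{d+1}E$, we have $\beta\cy{\lambda\xi}\neq0$ for some $\lambda\in l$.
\end{itemize}
\end{proposition}

\begin{proof}
a) We claim that for $X\in\per B$, the dg $\Ga$-module $\tau_{\leq0}X$ is perfect
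and the canonical map $\pi\tau_{\leq0}X\to X$ is invertible. This is clear for
$X\in\add B$. If $X\in\add B*\dots*\Si^j\add B$ with $0<j<d$, there is, up to
quasi-isomorphism, an exact sequence of dg modules
\[
0\to X_1\to X_0\to X\to0
\]
with $X_0\in\add B$ and $X_1\in\add B*\dots*\Si^{j-1}\add B$. As $H^1X_1=0$, it
stays exact under $\tau_{\leq0}$. The claim follows by induction on $j$.

By shifting, the claim also holds for $\tau_{\leq-1}X$. So
$H^0X=\tau_{\leq0}X/\tau_{\leq-1}X$ is perfect and annihilated by $\pi$. Every
finite-dimensional $\La$-module has the form $H^0X$: lift a projective
presentation to $\add B$, take the cone, and use $H^1B=0$. Hence $\pvd\Ga$ lies in
$\per\Ga$, and $\pi$ induces an essentially surjective functor $\cc_\Ga\to\cc$.

Let $M,N\in\per\Ga$. The cohomology of $M$ is bounded above and
finite-dimensional in each degree, so the maps $\tau_{\leq n}M\to M$ are cofinal
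among the maps to $M$ with cone in $\pvd\Ga$. The cone of $N\to\pi N$ has
cohomology bounded below, because this holds for $N=\Ga$. For $n\ll0$, we obtain
\[
\Hom_{\cd(\Ga)}(\tau_{\leq n}M,N)=\Hom_{\cd(\Ga)}(\tau_{\leq n}M,\pi N)
=\Hom_{\cd(B)}(\pi M,\pi N).
\]
The colimit of the left hand side is $\cc_\Ga(M,N)$, so the functor is fully
faithful.

b) Choose a morphism of complexes $\tr\colon B\to\Si^{-d}k$ inducing
$x\mapsto c\cy x$ on $H^dB$. Then $x\mapsto\tr(x\,?)$ is a morphism of dg
$\Ga$-modules $B/\Ga\to\Si^{-d}D\Ga$. It is a quasi-isomorphism, since $c$ is
non-degenerate and $H^iB=0$ for $0<i<d$. Thus $\RHom_\Ga(l,B/\Ga)\cong\Si^{-d}Dl$
has cohomology only in degree $d$. Let $p\colon\Ga\to S$ lift the projection
$\Ga\to l$. As $B/\Ga$ has no cohomology below degree $d$, composition with $p$
identifies $\Ext^d_\Ga(l,B/\Ga)$ with the right socle of the bimodule
$H^dB\cong D\La$. This socle is $Dl\cong l$.

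By a), the dg $B$-module $S\ten_\Ga B$ has a contraction $\eps$. So
$\Hom_\Ga(S,B)$ is acyclic, and the connecting maps
$\Ext^i_\Ga(l,B/\Ga)\to\Ext^{i+1}_\Ga(l,\Ga)$ are bijective with inverse
$q\mapsto\pm q\eps$. This proves the first assertion and shows that
\begin{equation}\label{eq:socle}
\Ext^{d+1}_\Ga(l,\Ga)\longrightarrow H^dB,\quad q\mapsto q\eps p,
\quad\text{is injective.}
\end{equation}
Since $S$ is perfect, we have $\RHom_\Ga(S,M)\cong\Si^{-d-1}M\lten_\Ga l$,
naturally in $M$. Applying this to $p$, we see that $H^iE=0$ for $i>d+1$ and that
$q\mapsto pq$ is a bijection $\Ext^{d+1}_\Ga(l,\Ga)\to H^{d+1}E$.

c) We apply Lemma~\ref{lem:trace} to $F={?}\ten_\Ga B$ and the full dg categories
of modules $\cb=\{S\}$, $\ca=\{\Ga,S\}$ and $\ca'=\{B,FS\}$. Morita invariance
gives $HC_*(\ca')=HC_*(B)$ and $HC_*(\ca)=HC_*(\Ga)$. The complex $C(\Ga)$ vanishes
in positive degrees, so $\del\colon H^d(C(\ca)/C(\cb))\to HC_{-d-1}(E)$ is
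bijective. Put $\beta=cF_*\del^{-1}$. If $q\colon S\to\Ga$ is closed of degree
$d+1$, then $qp\in\Ga^{d+1}=0$, and the lemma with $h=0$ gives
\[
\beta\cy{pq}=\pm c\cy{q\eps p}.
\]
Let $\xi=pq$ be non-zero. By \eqref{eq:socle} and the non-degeneracy of $c$, there
is an $a\in\Ga^0$ with $c\cy{aq\eps p}\neq0$. Its image $\lambda\in l$ satisfies
$\beta\cy{\lambda\xi}=\beta\cy{paq}\neq0$.
\end{proof}

It remains to show that $\Ga$ is quasi-isomorphic to a deformed dg preprojective
algebra. We will use b) and c), which depend only on the quasi-isomorphism class
of $\Ga$.

\subsubsection*{Step 2. A minimal model}
The next lemma uses only that the cohomology of $\Ga$ lies in degrees $\leq0$ and
is finite-dimensional in each degree. It is known, see the appendices of
\cite{VdB} and \cite{Tomonaga} and compare \cite{RS}. We include a proof for
completeness.

\begin{lemma}\label{lem:model}
The dg algebra $\Ga$ is quasi-isomorphic to a completed tensor algebra
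$\Pi=(T_lV,\del)$, where $V$ lies in degrees $\leq0$ and is finite-dimensional in
each degree, and $\del V\subseteq\fm^2$ for the augmentation ideal $\fm$.
\end{lemma}

\begin{proof}
By Kadeishvili's theorem and the $A_\infty$-Yoneda lemma \cite{LH}, the space
$H=H^*\Ga$ has a strictly unital $A_\infty$-structure such that $\Ga$ is
quasi-isomorphic to the dg algebra $G$ of colinear endomorphisms of the bar
comodule $M=\bigoplus_{n\geq0}H\ten(\Si H)^{\ten n}$. The complex $M$ lies in
degrees $\leq0$ and is finite-dimensional in each degree. Colinearity is a closed
condition, so $\tau_{\leq0}G$ is the inverse limit of its images in the
finite-dimensional dg algebras $\End_k(M/\tau_{\leq-n}M)$. Replacing $\Ga$ by
$\tau_{\leq0}G$, we may assume that $\Ga$ is pseudo-compact.

Let $J=\rad\Ga^0$. By the Wedderburn--Mal'cev theorem for pseudo-compact algebras
\cite{IM}, the map $\Ga^0\to\Ga^0/J$ has a continuous algebra section. The algebra
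$l$ is a direct factor of $\Ga^0/J$. The image $e\in\Ga^0$ of its unit is an
idempotent cohomologous to $1$. Replacing $\Ga$ by $e\Ga e$, we get
$\Ga^0=l\oplus J$.

We now kill cycles, working with pseudo-compact bimodules. We construct dg algebra
maps $f\colon\Pi_n=T_l(V^0\oplus\dots\oplus V^{-n})\to\Ga$ whose cones
$C_n=\Ga\oplus\Si\Pi_n$ are exact in degrees $\geq-n$. For $V^0$, take a
sub-bimodule of $J$ mapping isomorphically onto $\rad\La/\rad^2\La$. Given $\Pi_n$,
put
\[
V^{-n-1}=l\ten_{\Pi_0}H^{-n-1}(C_n)\ten_{\Pi_0}l,
\]
and define $f$ and $\del$ on it by a continuous bimodule section
$v\mapsto(f(v),-\del v)$ of $Z^{-n-1}(C_n)\to V^{-n-1}$. By Nakayama's lemma,
$C_{n+1}$ is exact in degrees $\geq-n-1$. In the limit, we obtain a
quasi-isomorphism $\Pi\to\Ga$.

To see that $\del V\subseteq\fm^2$, let $(\gamma,x)\in Z^{-n-1}(C_n)$. If $n=0$,
then $x$ lies in $\ker(\Pi_0\to\La)\subseteq\fm^2$. If $n>0$, write $x=y+y'$ with
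$y\in\Pi_0V^{-n}\Pi_0$ and $y'\in\Pi_{n-1}$. The linear part of $x$ is the image of
$\del(0,y)$ under $Z^{-n}(C_{n-1})\to V^{-n}$. It vanishes because
$\del(0,y)=-\del(\gamma,y')$ is a boundary in $C_{n-1}$.

Finally, let $s\colon V\to\Si V$ be the suspension. The cone of the inclusion of
$\fm=V\ten_l\Pi$ into $\Pi$ is
\begin{equation}\label{eq:res}
P=\Pi\oplus(sV\ten_l\Pi),\qquad\del(sv)=v-s\del v,
\end{equation}
and is quasi-isomorphic to $l$. If $V^{>-n}$ is finite-dimensional, the dg
submodule $P'=\Pi\oplus(sV^{>-n}\ten_l\Pi)$ is perfect. Then $H^{-n-1}(P/P')$ is
finite-dimensional, and it maps onto $V^{-n}$ because $\del V\subseteq\fm^2$. By
induction, each $V^{-n}$ is finite-dimensional.
\end{proof}

Now $P$ is a cofibrant resolution of $l$ over $\Pi$, and we replace $\Ga$ and $S$
by $\Pi$ and $P$. Since $P$ is \emph{minimal}, that is, $\del P\subseteq P\fm$, we
have $H^{i+1}E=\Hom_l(V^{-i},l)$ for $i\geq0$. Here $\xi(v)$ is the image of
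$\xi(sv)$ under $P\to l$. Proposition~\ref{prop:trunc}\,b) gives
\[
V=V_c\oplus Z,\qquad Z=V^{-d},\qquad\dim Z=\dim l,
\]
with $V_c$ in degrees $[1-d,0]$. The subalgebra $A=T_lV_c$ contains all elements of
$\Pi$ of degree $>-d$. In particular, it contains $\del V$.

\subsubsection*{Step 3. The generator $z$}

\begin{proposition}\label{prop:z}
After a change of generators, we have $Z=zl\cong l$ for an $l$-central element $z$
such that $\del z\in[A,A]$. The class $\eta\in(V_c\ten_lV_c)_l$ of the quadratic
part of $\del z$ is non-degenerate.
\end{proposition}

\begin{proof}
The pairing $\Tr\xi(v)$ between $\Hom_l(Z,l)$ and $Z$ is perfect. So there is a
unique $z\in Z$ with
\begin{equation}\label{eq:z}
\beta\cy\xi=\Tr\xi(z)\qquad\text{for all }\xi\in H^{d+1}E.
\end{equation}
The identity $\beta\cy{\xi\lambda}=\beta\cy{\lambda\xi}$ gives $\lambda z=z\lambda$
for $\lambda\in l$. By Proposition~\ref{prop:trunc}\,c), only $\xi=0$ vanishes on
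$z$. Hence $Z=zl$, and $Z\cong l$ by counting dimensions.

\emph{We construct a cycle $\chi\in\Pi/[\Pi,\Pi]$ with linear part $\pm z$.} Fix
$n\geq2$ and let $U$ be the finite-dimensional dg algebra $\Pi/\fm^n$. The kernel
of the multiplication $U\ten_l\Pi\to U$ is $U\ten_lV\ten_l\Pi$, embedded by
$v\mapsto1\ten v-v\ten1$. The cone of this embedding is a dg $U$-$\Pi$-bimodule.
Its underlying graded bimodule is $U\ten_lP$, and modulo $\fm$ on the left it is
$P$. Thus its differential is the tensor product differential plus a bimodule
endomorphism $\alpha$ of degree $1$ with
\[
\del\alpha+\alpha^2=0,\qquad\operatorname{im}\alpha\subseteq\fm U\ten_lP,
\]
and by \eqref{eq:res} we have
\begin{equation}\label{eq:alpha}
\alpha(1\ten sv)\equiv-v\ten1\quad\text{modulo }U\ten_lsV\ten_l\Pi.
\end{equation}
The map $u\ten x\mapsto u\sigma'\ten\sigma''x$ makes $U\ten_lP$ a direct summand of
the dg bimodule $U\ten_kP$. Extending $\alpha$ by zero, we view it as an element of
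the endomorphism algebra $U^{op}\ten E$ of this bimodule, with coefficients in
$\fm U$.

Represent $\beta$ by a cocycle on $C(E)$. With the Koszul signs, the formula
\[
\beta_U\cy{u_1\ten x_1|\dots|u_r\ten x_r}=\pm\beta\cy{x_1|\dots|x_r}\,u_1\cdots u_r,
\]
where the product is taken in $U^{op}$, defines a closed map
$\beta_U\colon C(U^{op}\ten E)\to U/[U,U]$ of degree $-d-1$. We apply it to the
Chern--Simons series of $\alpha$, a classical construction (compare
\cite{Quillen}):
\[
\chi_n=\sum_{r\geq1}\frac1r\,\beta_U\cy{\underbrace{\alpha|\dots|\alpha}_{r}}.
\]
The sum is finite because $\fm U$ is nilpotent. By cyclic invariance,
\[
\frac1r\,\del\cy{\underbrace{\alpha|\dots|\alpha}_{r}}
=\cy{\del\alpha|\underbrace{\alpha|\dots|\alpha}_{r-1}}
+\cy{\alpha^2|\underbrace{\alpha|\dots|\alpha}_{r-2}},
\]
where the last term is absent for $r=1$. As $\del\alpha+\alpha^2=0$, these terms
cancel in pairs and $\del\chi_n=0$. The $\chi_n$ are compatible as $n$ varies, so
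they define a cycle $\chi$ of degree $-d$ in $\Pi/[\Pi,\Pi]$.

Its linear part is $\chi_2$. For $n=2$, write $\alpha=\sum v_i\ten\xi_i$, where the
$v_i$ form a homogeneous basis of $V$. The equation $\del\alpha+\alpha^2=0$ says
that the $\xi_i$ are closed. Summing over the $v_i$ in $Z$, we get
$\sum v_i\ten\xi_i(z)=-z\sigma'\ten\sigma''$ from \eqref{eq:alpha}. By \eqref{eq:z},
\[
\pm\chi_2=\sum v_i\,\beta\cy{\xi_i}=\sum v_i\Tr\xi_i(z)=-z\sigma'\Tr(\sigma'')=-z.
\]

So $\pm\chi$ has a representative $z+y$ with $y\in\fm^2$. Replacing $y$ by
$\sigma'y\sigma''$, we may assume it to be $l$-central. We take $z+y$ as the new
generator $z$. Since $\chi$ is a cycle, $\del z$ lies in $[\Pi,\Pi]$, and hence in
$[A,A]$ for degree reasons.

\emph{Non-degeneracy} (compare \cite[Theorem F]{Tomonaga}). Let $L$ be the analogue
of $P$ for left modules. By Proposition~\ref{prop:trunc}\,b), the cofibrant left dg
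modules $\Hom_\Pi(P,\Pi)$ and $\Si^{-d-1}L$ are homotopy equivalent. Both are
minimal and finitely generated. A homotopy equivalence between them is therefore
invertible modulo $\fm$, and so invertible. For either module $M$, the differential
induces a natural map $\overline M\to V\ten_l\overline M$, where
$\overline M=M/\fm M$. Consider its component
\[
\overline M{}^1\oplus\dots\oplus\overline M{}^d\longrightarrow
V_c\ten_l\overline M{}^{d+1}.
\]
For $\Si^{-d-1}L$, this is the bijection $sv\mapsto\pm v$. For $\Hom_\Pi(P,\Pi)$, it
is obtained by evaluating at $\del(sz)=z-s\del z$. The quadratic part of $\del z$
is $\sigma'\eta\sigma''$, so up to sign in each degree we find the map
\[
\Hom_l(V_c,l)\longrightarrow V_c,\qquad\xi\mapsto\xi(\sigma'\eta')\eta''\sigma''.
\]
Hence this map is bijective. It is the map \eqref{eq:nondeg} for the bimodule
$l\ten l$, once we identify $\xi$ with the bimodule map
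$v\mapsto\sigma''\ten\xi(\sigma'v)$ and $(a\ten b)\ten v$ with $bva$.
\end{proof}

\subsubsection*{Step 4. The potential}
This step follows the idea of Van den Bergh's normalisation \cite[\S11]{VdB} and
ends with the cyclic Poincar\'e lemma \cite{Kontsevich}. The class $\rho$ of
$\del z$ in $A_l$ lies in the image of $1-t$. Its quadratic part $\eta$ is
therefore anti-symmetric. For each homogeneous derivation $\theta$ of $A$, the
Leibniz rule and $\eta=-t\eta$ give
\begin{equation}\label{eq:key}
\theta(\eta)=(1-t)\bigl(\theta(\eta')\eta''\bigr)\quad\text{in }A_l.
\end{equation}
We use this identity twice.

First, suppose that the shortest non-zero component of $\rho-\eta$ has length
$n\geq3$, and write it as $(1-t)u$. As $\eta$ is non-degenerate, we have
$u=\theta(\eta')\eta''$ for a derivation $\theta$ of degree $0$ taking $V_c$ to
tensors of length $n-1$. Let $g$ be the automorphism of the graded algebra $\Pi$
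which fixes $z$ and sends $v\in V_c$ to $v-\theta(v)$. By \eqref{eq:key}, all terms
of $g(\rho)-\eta$ have length $>n$. We replace $\del$ by $g\del g^{-1}$, which
replaces $\rho$ by $g(\rho)$ and keeps $\del z$ in $[A,A]$, and we repeat. Since $g$
is the identity modulo $\fm^{n-1}$, the compositions of these automorphisms
converge. So we may assume that $\rho=\eta$, that is, $\del z=\sigma'\eta\sigma''$.

Second, $\del^2z=0$ now gives $\del\eta=0$ in $A_l$. By \eqref{eq:key} with
$\theta=\del$, the element $u=\del(\eta')\eta''$ is invariant under $t$. If $u_n$ is
its component of length $n$, then $w=\sum_nu_n/n$ has degree $2-d$ and satisfies
$\mathsf N(w)=u$. This is \eqref{eq:ham}, so $\Pi=\Pi(l,V_c,\eta,w)$. As $\Pi$ is
quasi-isomorphic to $\Ga$, we have $H^0\Pi\cong\La$, and
Proposition~\ref{prop:trunc}\,a) provides the equivalence $\cc_\Pi\iso\cc$ sending
$\Pi$ to $T$. This proves Theorem~\ref{thm:species}.\qed

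\begin{remark}
The categories $\per\Pi$ and $\pvd\Pi$ are generated by the finitely generated dg
modules $\Pi$ and $P$, between which all $\Pi$-linear maps are continuous. So one
obtains the same category $\cc_\Pi$ from pseudo-compact dg modules, which are used
in \cite{KL}.
\end{remark}

\end{document}
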